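\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{Isospectral polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\geq 20$ we construct two non-congruent convex polytopes with $d+3$ facets and $d+3$ vertices which have the same Dirichlet spectrum and the same Neumann spectrum. In the plane we exhibit two non-congruent isospectral hexagons. We also show why neither construction gives fewer facets.
\end{abstract}

\maketitle

\section{Introduction and Statement of results}

Two bounded domains in $\R^d$ will be called {\em isospectral} if they have the same Dirichlet eigenvalues and the same Neumann eigenvalues, counted with multiplicity. A {\em convex polytope} is the convex hull of a finite set not contained in a hyperplane. Its {\em facets} are its faces of codimension one. There are at least $d+1$ of them, with equality only for simplices. A {\em polygon} is a plane region bounded by a simple closed broken line. Boundary points with angle $\pi$ are not counted as vertices.

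Kac \cite{Kac} asked whether isospectral domains are congruent; see \cite{GT, MR} for surveys. Counterexamples were found by Urakawa \cite{Urakawa} for $d\geq 4$, and by Gordon, Webb and Wolpert \cite{GWW} in the plane. The familiar form of the planar example is a pair of octagons. It rests on Sunada's method \cite{Sunada}, and Buser, Conway, Doyle and Semmler \cite{BCDS} placed it in a list of seventeen families, each obtained by repeatedly reflecting a triangle in its sides. Gordon and Webb \cite{GW} gave convex examples for $d \geq 4$; these have curved boundary.

In the other direction, the spectrum does determine the simplest shapes within their class. Durso \cite{Durso} proved this for triangles (see also \cite{GM}), Lu and Rowlett \cite{LR} for parallelograms, and Hezari, Lu and Rowlett \cite{HLR} for non-obtuse trapezoids. One would like to know how far this extends: {\em how few facets can two isospectral, non-congruent polytopes have?} We show that two more than a simplex are enough, even for convex polytopes.

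\begin{thm}\label{thm: convex}
For every $d\geq 20$ there are two isospectral, non-congruent convex polytopes in $\R^d$, each with $d+3$ facets and $d+3$ vertices.
\end{thm}

Here is the idea. Chapman \cite{Chapman} observed that the disjoint union of a rectangle and a triangle can be isospectral to the disjoint union of a square and another triangle. This reflects a linear relation between four permutation representations; see \cite{Parzanchevski} for this point of view. We place all four polygons in mutually orthogonal planes, add some points, and take the convex hull. The planes and the points are arranged so that every even permutation of the planes is induced by a symmetry, and no odd one is. Exchanging two of the polygons then changes the polytope. The resulting change in the multiplicity of an eigenvalue is an alternating multilinear function of the four representations, so it vanishes. Larsen and Pink \cite{LP} used alternation in a similar way to turn linear relations into equalities of dimension data.

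In the plane we have:

\begin{thm}\label{thm: hexagons}
There are two isospectral, non-congruent hexagons, each with exactly one reflex angle.
\end{thm}

These hexagons belong to the family $7_2$ of \cite{BCDS}, and their isospectrality is a special case of the results of that paper. Our only contribution here is the choice of the triangle, which makes three of the nine vertices disappear. Several special members of the families are drawn in \cite{BCDS}, but we have not found it stated that six sides suffice.

Both theorems are upper bounds. We do not determine the exact minimum: convex polytopes with $d+1$ or $d+2$ facets, and polygons with four or five sides, are not settled here. In \S\ref{section: fewer} we prove that our constructions cannot reach these cases.

\section{Preliminaries}

This section collects the facts about reflections which we will use. The Neumann and Dirichlet Laplacians of a domain are the operators associated with the form $\int |\nabla u|^2$ on $H^1$ and $H^1_0$ respectively. Recall that if a polytope or polygon is cut into finitely many convex pieces, then a function which is in $H^1$ on each piece is globally in $H^1$ if and only if its traces agree along common facets. It is in $H^1_0$ if and only if, in addition, its trace on the boundary vanishes.

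A {\em chamber} of a finite group generated by reflections is the closure of a component of the complement of the mirrors. We allow the trivial group, whose chamber is the whole space. The following is the classical reflection principle.

\begin{prop}\label{prop: reflection}
Let $K$ be a convex polytope, let $H$ be a finite group generated by reflections which preserve $K$, and let $C$ be a chamber of $H$.
\begin{enumerate}
\item The multiplicity of $\lambda$ as a Neumann eigenvalue of $K\cap C$ is
$\frac{1}{|H|}\sum_{h\in H}\chi_N(h)$, where $\chi_N$ is the character of the Neumann $\lambda$-eigenspace of $K$.
\item The multiplicity of $\lambda$ as a Dirichlet eigenvalue of $K\cap C$ is
$\frac{1}{|H|}\sum_{h\in H}\chi_D(h)\det h$, where $\chi_D$ is the character of the Dirichlet $\lambda$-eigenspace of $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets $h(K\cap C)$, $h \in H$, tile $K$, and adjacent tiles are exchanged by the reflection in their common facet. Hence restriction to $K\cap C$ maps the $H$-invariant functions in $H^1(K)$ bijectively onto $H^1(K\cap C)$. A function in $H^1_0(K)$ with $u\circ h=(\det h)u$ for all $h\in H$ has zero trace on the mirrors, so restriction maps these functions bijectively onto $H^1_0(K\cap C)$. In both cases $\int |u|^2$ and $\int|\nabla u|^2$ are divided by $|H|$. The required multiplicities are therefore the dimensions of the subspaces, of the two eigenspaces of $K$, on which $H$ acts trivially and by $\det$ respectively.
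\end{proof}

Let $D\subset \mathrm{O}(2)$ be a finite group, and let $\mathcal{V}$ be the real vector space with basis the conjugacy classes $[g]$ of $D$. For a subgroup $H\subset D$ put
$$
f_H=\frac{1}{|H|}\sum_{h\in H}[h]\in\mathcal{V}.
$$
If $U$ is a Euclidean affine space, then $D^k$ acts on $(\R^2)^k\times U$ factor by factor, and trivially on $U$.

\begin{cor}\label{cor: exchange}
Let $K\subset (\R^2)^k\times U$ be a $D^k$-invariant convex polytope, $k \geq 2$. Suppose that for each even permutation $\sigma\in S_k$ there is a symmetry of $K$ which permutes the $k$ planes according to $\sigma$ and acts on $U$ by an isometry. Let $H_1,\ldots,H_k\subset D$ be subgroups generated by reflections, with chambers $C_1,\ldots,C_k$. If $f_{H_1},\ldots,f_{H_k}$ are linearly dependent, then
$$
K\cap(C_1\times C_2\times C_3\times\cdots\times C_k\times U)
\quad\text{and}\quad
K\cap(C_2\times C_1\times C_3\times\cdots\times C_k\times U)
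$$
are isospectral.
\end{cor}

\begin{proof}
Fix $\lambda$ and a boundary condition. Let $\psi$ be the class function on $D^k$ given by $\chi_N$ in the Neumann case and by $\chi_D\cdot\det$ in the Dirichlet case. Define a $k$-linear form $m$ on $\mathcal{V}$ by
$$
m([g_1],\ldots,[g_k])=\psi(g_1,\ldots,g_k).
$$
The function $\psi$ is the restriction of a class function on the full symmetry group of $K$. Conjugation by the symmetry corresponding to an even permutation permutes the factors of $D^k$ in the same way. So $m$ is invariant under even permutations of its arguments.

Write $f_i=f_{H_i}$. By Proposition \ref{prop: reflection}, applied to the products of the $H_i$ in the two orders, the multiplicities of $\lambda$ in the two polytopes are $m(f_1,f_2,f_3,\ldots,f_k)$ and $m(f_2,f_1,f_3,\ldots,f_k)$. Their difference equals
$$
\frac{2}{k!}\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,m(f_{\sigma(1)},\ldots,f_{\sigma(k)}).
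$$
This is an alternating multilinear form evaluated on linearly dependent vectors, so it is zero.
\end{proof}

For the hexagons we need transplantation, which is due to Buser \cite{Buser} and B\'erard \cite{Berard}. Let $T$ be a triangle with sides $a,b,c$. Suppose a polygon $P$ is made of $n$ numbered copies of $T$, that copies sharing a side are mirror images in that side, and that the graph of adjacencies is a tree. Each side $e\in\{a,b,c\}$ defines an involution of the set of tiles. It exchanges two tiles glued along $e$, and fixes a tile whose side $e$ lies on $\partial P$. Let $S_e$ be its permutation matrix.

\begin{prop}\label{prop: transplant}
Let $P,P'$ be two such polygons, with the same $T$ and $n$, and with matrices $S_e,S'_e$. If there is an orthogonal matrix $O$ with $OS_e=S'_eO$ for $e=a,b,c$, then $P$ and $P'$ are isospectral.
\end{prop}

\begin{proof}
Identify a function on $P$ with the function $u:T\to\R^n$ listing its restrictions to the tiles. Then $H^1(P)$ consists of those $u\in H^1(T,\R^n)$ with $S_eu=u$ on each side $e$. Thus $u\mapsto Ou$ maps $H^1(P)$ onto $H^1(P')$, and it preserves $\int|u|^2$ and $\int|\nabla u|^2$.

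The space $H^1_0(P)$ is defined by $\widetilde S_eu=u$ on $e$, where $\widetilde S_e$ is obtained from $S_e$ by changing the signs of the diagonal entries. Give the tiles signs $\pm1$ so that adjacent tiles have opposite signs, and let $\Delta$ be the resulting diagonal matrix. Then $\widetilde S_e=-\Delta S_e\Delta$, and likewise for $P'$. So the orthogonal matrix $\Delta'O\Delta$ intertwines $\widetilde S_e$ with $\widetilde S'_e$, and the same argument applies.
\end{proof}

\section{Isospectral convex polytopes with $d+3$ facets}

We begin with a simplex which has four distinguished vertices, permuted by its symmetries in exactly the even ways. Let $I=\{1,2,3,4\}$, let $E$ be the set of two-element subsets of $I$, let $M=\Z/3\Z$, and let $F$ be a set with $d-20$ elements. Define $\mu:E\to M$ by
\begin{gather*}
\mu(\{1,2\})=\mu(\{3,4\})=0,\qquad \mu(\{1,3\})=\mu(\{2,4\})=1,\\
\mu(\{1,4\})=\mu(\{2,3\})=2.
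\end{gather*}
The group $S_4$ acts on $I$ and $E$, on $M$ through $\mu$, and trivially on $F$. A transposition of $I$ acts on $M$ as a transposition. Hence a permutation acts on $M$ by a translation if and only if it is even.

Let $X$ be the disjoint union of $I,E,M,F$, so that $|X|=d-7$, and let $(e_x)$ be the standard orthonormal basis of $\R^X$. Put
\begin{align*}
q_i&=e_i &&(i\in I),\\
q_S&=e_S+\sum_{i\in S}e_i &&(S\in E),\\
q_r&=e_r+\sum_{\mu(S)=r}e_S+2\sum_{\mu(S)=r+1}e_S &&(r\in M),\\
q_y&=2e_y &&(y\in F),
\end{align*}
and $p_x=10q_x$. The matrix expressing these vectors in the basis is triangular with nonzero diagonal, so they are linearly independent. Their affine hull $U$ therefore has dimension $d-8$. Distinct points $p_x$ are at distance at least $10$.

\begin{lem}\label{lem: chiral}
A permutation $\sigma$ of $p_1,\ldots,p_4$ extends to a distance preserving permutation of $\{p_x:x\in X\}$ if and only if $\sigma$ is even.
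\end{lem}

\begin{proof}
If $\sigma$ is even, the orthogonal map $e_x\mapsto e_{\sigma x}$ takes $p_x$ to $p_{\sigma x}$ for every $x$.

Conversely, let $\phi$ be a permutation of $X$ which preserves the distances between the $q_x$ and equals $\sigma$ on $I$. For $i\in I$ we have
$$
|q_S-q_i|^2=\begin{cases}2&i\in S,\\4&i\notin S,\end{cases}
\qquad |q_r-q_i|^2=12,\qquad |q_y-q_i|^2=5.
$$
So $\phi$ preserves each of $E,M,F$, and $\phi(S)=\sigma S$ for $S\in E$. Next, $|q_r-q_S|^2$ equals $12$, $10$ or $14$ according as $\mu(S)$ is $r$, $r+1$ or $r+2$. The first case gives $\sigma(r)=\phi(r)$, and the second gives $\sigma(r+1)=\phi(r)+1$. Thus $\sigma$ acts on $M$ by a translation, and is even.
\end{proof}

We work in the $d$-dimensional Euclidean space $(\R^2)^4\times U$. Given convex polygons $R_1,\ldots,R_4\subset\R^2$, let
$$
\J(R_1,\ldots,R_4)=\Big\{\Big(v_1,\ldots,v_4,\sum_{x}t_xp_x\Big):\ t_x\geq0,\ \sum_x t_x=1,\ v_i\in t_iR_i\Big\}.
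$$
This is the convex hull of the $d-11$ points $(0,p_x)$ with $x\notin I$, and of four polygons, the $i$th being a copy of $R_i$ in the plane
$$
\Pi_i=\{(v_1,\ldots,v_4,p_i): v_j=0\text{ for }j\neq i\}.
$$
In the coordinates $(v_i,t_x)$ it is the section $\sum t_x=1$ of a product of pointed cones, namely the four cones over the $R_i$ and $d-11$ half-lines. The facets of such a product correspond to the facets of its factors, and the same holds for extreme rays. So if $R_i$ has $k_i$ sides, the number of facets of $\J(R_1,\ldots,R_4)$ and the number of its vertices both equal
\begin{equation}\label{eq: count}
d-11+\sum_{i}k_i=d+1+\sum_{i}(k_i-3).
\end{equation}

Theorem \ref{thm: convex} is a consequence of the following explicit statement.

\begin{thm}\label{thm: example}
Let $Q=[-1,1]^2$ and $R_i=Q\cap C_i$, where
$$
C_1=\{y\geq0\},\quad C_2=\{y\geq x\},\quad C_3=\{x\geq0,\ y\geq0\},\quad C_4=\{y\geq|x|\}.
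$$
Then $\Omega=\J(R_1,R_2,R_3,R_4)$ and $\Omega'=\J(R_2,R_1,R_3,R_4)$ are isospectral and not congruent. Each has $d+3$ facets and $d+3$ vertices.
\end{thm}

\begin{proof}
The polygon $R_1$ is a $2\times1$ rectangle, $R_3$ is a unit square, and $R_2,R_4$ are right isosceles triangles with legs $2$ and $\sqrt2$. These are Chapman's four pieces. The last assertion follows from \eqref{eq: count}.

Let $D$ be the symmetry group of $Q$ and let $K=\J(Q,Q,Q,Q)$. Then $K$ is $D^4$-invariant. For even $\sigma$, it is also invariant under the map which permutes the four planes by $\sigma$ and sends $e_x$ to $e_{\sigma x}$. Since the $C_i$ are cones, $tR_i=tQ\cap C_i$ for all $t\geq0$. Therefore
$$
\Omega=K\cap(C_1\times C_2\times C_3\times C_4\times U),\qquad
\Omega'=K\cap(C_2\times C_1\times C_3\times C_4\times U).
$$
Each $C_i$ is a chamber of the subgroup $H_i\subset D$ generated by the reflections in its boundary lines. Let $\alpha$ be the conjugacy class of the reflections in the coordinate axes, and $\beta$ the class of the reflections in the diagonals. Then
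\begin{align*}
f_{H_1}&=\tfrac12\big([\mathrm{Id}]+\alpha\big),&
f_{H_3}&=\tfrac14\big([\mathrm{Id}]+[-\mathrm{Id}]+2\alpha\big),\\
f_{H_2}&=\tfrac12\big([\mathrm{Id}]+\beta\big),&
f_{H_4}&=\tfrac14\big([\mathrm{Id}]+[-\mathrm{Id}]+2\beta\big).
\end{align*}
Thus $f_{H_1}-f_{H_2}=f_{H_3}-f_{H_4}$, and Corollary \ref{cor: exchange} shows that $\Omega$ and $\Omega'$ are isospectral.

Suppose an isometry $\phi$ maps $\Omega$ onto $\Omega'$. In either polytope, two vertices in the same plane $\Pi_i$ are at distance at most $2\sqrt2$, and any other two distinct vertices are at distance at least $10$. So $\phi$ permutes the isolated vertices $(0,p_x)$, $x\notin I$, and maps the four polygons of $\Omega$ to the four polygons of $\Omega'$. No two of the $R_i$ are congruent, hence $\phi(\Pi_i)=\Pi_{\tau(i)}$ where $\tau=(1\,2)$.

The orthogonal projection of any isolated vertex to $\Pi_i$ is $(0,p_i)$. It follows that $\phi(0,p_i)=(0,p_{\tau(i)})$ for $i\in I$. So $\phi$ induces a distance preserving permutation of the points $p_x$ which extends $\tau$. This contradicts Lemma \ref{lem: chiral}.
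\end{proof}

\section{Isospectral hexagons}

We now prove Theorem \ref{thm: hexagons}. Throughout this section $s=\sqrt3$, and
$$
u=\Big(-\frac{1+s}{2},\frac{3+s}{2}\Big),\quad
v=\Big(\frac{s-1}{2},\frac{3+3s}{2}\Big),\quad
w=\Big(\frac{5+3s}{2},\frac{3+3s}{2}\Big).
$$

\begin{thm}\label{thm: coordinates}
The two lists
\begin{align*}
P:&\quad (1,s),\ u,\ (1,-s),\ (1+s,-1-s),\ (1+s,3+s),\ v,\\
P':&\quad (1,s),\ (1,2+s),\ u,\ (1,-s),\ (1+2s,s),\ w
\end{align*}
are the vertices, in cyclic order, of two isospectral hexagons. Their angles, in degrees, are
$(300,45,150,60,75,90)$ and $(300,60,90,75,150,45)$. In particular they are not congruent.
\end{thm}

\begin{proof}
Seen from $(1,s)$, the other five points of the first list lie in the directions $165^\circ,270^\circ,\theta,420^\circ,465^\circ$, where $270^\circ<\theta<360^\circ$. For the second list the directions are $90^\circ,165^\circ,270^\circ,360^\circ,390^\circ$. In each case the directions increase in steps smaller than $180^\circ$, through a total of $300^\circ$. So both broken lines are simple.

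Let $T=ABC$ have angles $60^\circ,75^\circ,45^\circ$ at $A,B,C$, and sides $a=BC$, $b=CA$, $c=AB$ of lengths $\sqrt6$, $1+s$, $2$. The following two tables each list seven copies of $T$.
$$
\begin{array}{c|ccc}
P&A&B&C\\ \hline
0&(1+s,1+s)&(1,s)&(1+s,0)\\
1&(0,0)&(1,s)&(1+s,0)\\
2&(1+s,-1-s)&(1,-s)&(1+s,0)\\
3&(1+s,1+s)&(1+s,3+s)&v\\
4&(1+s,1+s)&(1,s)&v\\
5&(0,0)&(1,-s)&(1+s,0)\\
6&(0,0)&(1,s)&u
\end{array}
$$
$$
\begin{array}{c|ccc}
P'&A&B&C\\ \hline
0&(0,0)&(1,s)&(1+s,0)\\
1&(1+s,1+s)&(1+2s,s)&(1+s,0)\\
2&(0,0)&(1,s)&u\\
3&(1,2+s)&(1,s)&u\\
4&(1+s,1+s)&(1,s)&(1+s,0)\\
5&(1+s,1+s)&(1+2s,s)&w\\
6&(0,0)&(1,-s)&(1+s,0)
\end{array}
$$
Two distinct copies with a common side $e$ are mirror images in $e$. Reading off the common sides gives the involutions
$$
\begin{array}{c|ccc}
&a&b&c\\ \hline
P&(0\,1)(2\,5)&(1\,5)(3\,4)&(0\,4)(1\,6)\\
P'&(0\,4)(2\,3)&(1\,4)(0\,6)&(0\,2)(1\,5)
\end{array}
$$
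In both cases the graph of adjacencies is a tree. The nine unpaired sides make up the broken line in the statement, with $(0,0)$, $(1+s,0)$ and $(1+s,1+s)$ lying in the interiors of its sides. Adjacent tiles lie on opposite sides of their common edge, so the number of tiles covering a generic point is the winding number of this broken line. Hence the triangles tile the hexagon. The angles are found by counting the tiles at each vertex. The neighbors of the reflex vertex have angles $45^\circ,90^\circ$ in $P$ and $60^\circ,45^\circ$ in $P'$, so the hexagons are not congruent.

It remains to apply Proposition \ref{prop: transplant}. As in \cite{BCDS}, we use the lines of the Fano plane:
\begin{gather*}
L_0=\{1,2,4\},\quad L_1=\{0,1,3\},\quad L_2=\{0,2,6\},\quad L_3=\{1,5,6\},\\
L_4=\{0,4,5\},\quad L_5=\{3,4,6\},\quad L_6=\{2,3,5\}.
\end{gather*}
Each involution in the row $P$ permutes these seven sets, and the induced permutation of their indices is the involution below it. So the incidence matrix $N$, with $N_{ji}=1$ if $i\in L_j$ and $N_{ji}=0$ otherwise, satisfies $NS_e=S'_eN$.

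Each point lies on three lines and any two points lie on exactly one. Thus $G=N^{\mathsf T}N$ has diagonal entries $3$ and all other entries $1$. It is positive definite and commutes with every permutation matrix. Therefore $O=NG^{-1/2}$ is orthogonal and satisfies $OS_e=S'_eO$.
\end{proof}

\begin{remark}
If we keep the angle $60^\circ$ at $A$ and slightly change the angle at $C$, exactly one of the three straight angles becomes a vertex in each polygon. This gives a one-parameter family of pairs of isospectral, non-congruent heptagons.
\end{remark}

\section{Smaller examples need other constructions}\label{section: fewer}

One could try to improve Theorem \ref{thm: convex} by replacing the square with another convex polygon $Q$, and using any number of planes. The number of facets would still be $d+1+\sum(k_i-3)$, as in \eqref{eq: count}. If two of the subgroups in Corollary \ref{cor: exchange} are conjugate under a symmetry of $Q$, the two polytopes are congruent, because exchanging those two factors changes the parity of the permutation and not the polytope. In all other cases the next statement, applied to a minimal dependent subfamily, shows that there are at least $d+3$ facets.

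\begin{prop}\label{prop: two}
Let $Q$ be a convex polygon with centroid at the origin, and let $D$ be its symmetry group. Let $H_1,\ldots,H_k\subset D$ be pairwise non-conjugate subgroups generated by reflections, with chambers $C_i$. Suppose $\sum n_if_{H_i}=0$ with all $n_i\neq0$. Then at least two of the polygons $Q\cap C_i$ are not triangles.
\end{prop}

\begin{proof}
Since $k\geq2$, the group $D$ contains a reflection. So it is dihedral, of order $2m$ say. A nontrivial subgroup generated by reflections has order $2\ell$ with $\ell\mid m$. Up to conjugacy there is one such subgroup if $m/\ell$ is odd, and there are two if $m/\ell$ is even. In the latter case $D$ has two classes $\alpha,\beta$ of reflections. One subgroup, $H^\alpha_\ell$, contains only reflections of class $\alpha$, and the other, $H^\beta_\ell$, only reflections of class $\beta$.

Let $\rho_\ell\in\mathcal{V}$ be the sum of $[g]$ over the rotation subgroup of order $\ell$. The vectors $\rho_\ell$ are linearly independent, since a rotation of order $\ell$ does not occur in $\rho_{\ell'}$ for $\ell'<\ell$. Let $N_\ell$ be the sum of the $n_i$ with $|H_i|=2\ell$, and let $N_0$ be the coefficient of the trivial subgroup, or zero if it does not occur. The part of the relation supported on rotations gives $N_\ell=0$ for $\ell\geq2$, and $N_0+N_1/2=0$. The coordinates of each $f_H$ add up to $1$, so also $N_0+N_1=0$. Hence $N_0=N_1=0$.

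It follows that the subgroups occur in pairs $H^\alpha_\ell,H^\beta_\ell$ with opposite coefficients. Since
$$
f_{H^\alpha_\ell}-f_{H^\beta_\ell}=\tfrac12(\alpha-\beta)\neq0,
$$
at least two values of $\ell$ occur. Both divide $m/2$, so $m\geq4$. It suffices to show that the two members of a pair cannot both give triangles.

Each orbit of $H_i$ on the edges of $Q$ contributes a side to $Q\cap C_i$. The boundary of $C_i$ contributes two more sides if $\ell\geq2$, and one if $\ell=1$. The $m$ rotations in $D$ act freely on the edges, so $Q$ has at least $m$ edges.

Suppose $\ell\geq2$ and both members give triangles. Then both act transitively on the edges. Their order is $2\ell\leq m$, so $Q$ has exactly $m$ edges and both act freely. But $|D|=2m$, so some reflection preserves an edge. Then every reflection in its class preserves an edge, which is a contradiction.

Suppose $\ell=1$ and both members give triangles. Then each has at most two orbits of edges, so $Q$ has at most four edges. Thus $m=4$ and $Q$ is a square. One of the two halves of a square is a rectangle, which is again a contradiction.
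\end{proof}

In the plane, the three families with seven tiles do not go below six sides.

\begin{prop}
No choice of triangle in the families $7_1,7_2,7_3$ of \cite{BCDS} gives two non-congruent polygons with at most five sides.
\end{prop}

\begin{proof}
In these families each of the three involutions consists of two transpositions, and the graph of adjacencies is a tree. By \cite[Table 1]{BCDS}, the pairwise products of the involutions have orders $(4,4,4)$, $(4,4,3)$ and $(4,3,3)$ respectively.

Each corner of the triangle gives three fans of tiles. They are the orbits of the two involutions for the adjacent sides, and the product of these involutions acts on a fan of $j$ tiles as a $j$-cycle. So the fans have sizes $(4,2,1)$ at a corner of order $4$, and $(3,3,1)$ at a corner of order $3$. To obtain at most five sides, at least four of the nine fans must have total angle $180^\circ$.

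At a corner of order $4$ the fan of two tiles cannot be straight, since the fan of four would then have angle $360^\circ$. So such a corner gives one straight fan if its angle is $45^\circ$, and none otherwise. A corner of order $3$ gives two if its angle is $60^\circ$, and none otherwise. No triangle has angles $60^\circ,45^\circ,45^\circ$. Hence the family is $7_3$ and the triangle is equilateral.

By \cite[Tables 1 and 2]{BCDS}, the involutions for $7_3$ are
$$
\begin{array}{ccc}
(4\,6)(2\,5),&(1\,5)(3\,4),&(0\,4)(1\,6),\\
(2\,4)(0\,3),&(1\,4)(0\,6),&(0\,2)(1\,5),
\end{array}
$$
one row for each polygon. The relabeling $(0,1,2,3,4,5,6)\mapsto(3,4,5,6,0,1,2)$ carries the first row to the second row in reverse order. An equilateral triangle has a symmetry exchanging its first and third sides, so the two polygons are congruent.
\end{proof}

\end{document}
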